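\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.4cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{thmintro}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\RR}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\II}{\mathbb I}
\newcommand{\M}{\mathsf M}
\newcommand{\N}{\mathsf N}
\newcommand{\G}{\mathsf G}
\newcommand{\Q}{\mathsf Q}
\newcommand{\Pop}{\mathsf P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cC}{\mathcal C}
\newcommand{\Sol}{\mathsf{Sol}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\supp}{supp}

\begin{document}

\begin{center}
{\Large\bf THE COUPLING OF MASSIVE FIELDS\\[3mm]
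OF SPIN GREATER THAN ONE:\\[3mm]
M{\O}LLER OPERATORS AND\\[3mm] THE VELO--ZWANZIGER PROBLEM}\\[5mm]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
The Proca field can be coupled to an arbitrary external electromagnetic field without losing causality or positivity. Whether some field equation achieves this for higher spin is the Velo--Zwanziger problem. We give a negative answer which does not refer to any field equation. For half-integer spin $s\geq 3/2$, we prove that every scattering map which is localized in a compact region and respects Einstein causality acts as the identity on the free massive field of spin $s$. No linearity, covariance, smallness or smoothness is assumed, and the field may be coupled to any other quantum system. For integer spin $s\geq2$, we prove that a causal coupling with a regular linear response acts, to first order, only as a classical source. In particular, the electric charge of the field must vanish. We also bound from below the time advance produced by a regular coupling of non-zero charge. The proofs rest on a superconvergence sum rule along complex null lines of the mass shell.
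\end{abstract}

\tableofcontents

\section{Introduction}

In algebraic quantum field theory, a perturbed theory is compared with the unperturbed one by means of \emph{M{\o}ller $*$-isomorphisms}. Moretti, Murro and Volpe \cite{MMV} constructed them for the Proca field under changes of the metric, and used them to transport Hadamard states. Fewster \cite{Fe} extended the theory to a large class of Green hyperbolic operators and proved the equivalence of definitions conjectured in \cite{MMV}. Fewster and Klein \cite{FK} then treated the charged Proca field in an arbitrary electromagnetic background.

The Proca equation has a constraint and an indefinite fiber metric, and these works show that neither is an obstacle. Massive fields of higher spin have the same two features, so one may hope that a suitable choice of equations brings them within the same theory. We prove that the obstruction lies in the free fields themselves.

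\subsection{Massive fields in external backgrounds}

On Minkowski spacetime there is a local free field with positive inner product for every mass $m>0$ and spin $s$ \cite{We}. To couple it to a background supported in a compact set $K$ is to give a theory which
\begin{itemize}
\item[(1)] agrees with the free one before and after $K$;
\item[(2)] is generated by the observables of either of these two regions;
\item[(3)] obeys Einstein causality.
\end{itemize}
By (1) and (2) there are two M{\o}ller $*$-isomorphisms $\iota^\pm$ from the free algebra onto the perturbed one. The \emph{scattering map} $\Theta=(\iota^-)^{-1}\circ\iota^+$ expresses outgoing fields in terms of incoming ones. By (3), an outgoing field (anti)commutes with every incoming field at spacelike separation. For $s\leq1$, minimal electromagnetic coupling has all these properties.

\subsection{Issues with spin greater than one}

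Fierz and Pauli \cite{FP} noticed in 1939 that minimal coupling can make the constraints of a higher spin field incompatible, and they proposed deriving the equations from a Lagrangian. For the resulting spin $3/2$ equation, Johnson and Sudarshan \cite{JS} found that the anticommutator fails to be positive. Velo and Zwanziger \cite{VZ1,VZ2} then showed that the equations for spin $3/2$ and $2$ propagate faster than light, even in weak fields. Other equations, such as those of Hurley \cite{Hu}, are causal but lead to an indefinite inner product. Wightman \cite{Wi} gave a general formulation of the problem of avoiding both defects.

The negative results we know concern either prescribed families of equations or tree-level amplitudes. Deser, Pascalutsa and Waldron \cite{DPW} treated a family of non-minimal electromagnetic couplings for spin $3/2$. Hack and Makedonski \cite{HM} excluded a large family of first order spin $3/2$ operators on general curved spacetimes. Obstructions derived from scattering amplitudes appear in \cite{CEMZ,AHH,AKT,BRSS}. In the other direction, causal equations exist in \emph{constant} electromagnetic fields, for spin $2$ in $26$ dimensions \cite{AN} and for spin $3/2$ in four dimensions \cite{PR}. To our knowledge, it has remained open whether higher derivatives, non-polynomial couplings or additional fields can solve the problem for general backgrounds.

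\subsection{Main results}

The notions used below are defined in Sections \ref{sec:setup} and \ref{sec:moller}. We denote by $\phi$ a free field of mass $m>0$ and spin $s$ in an algebra $\cA$. The algebra may contain any number of other fields, free or interacting.

\begin{thmintro}[Theorem \ref{thm:fermi}]
Let $s\geq3/2$ be a half-integer and let $\cA$ be a $C^*$-algebra. If $\Theta:\cA\to\cA$ is a unital completely positive map which is localized in a compact set and causal, then $\Theta(\phi(F))=\phi(F)$ for every test function $F$.
\end{thmintro}

Thus such a field cannot be affected by any causal process that takes place in a bounded region. This covers external fields, interactions with other quantum fields, and measurements. For instance, a formally selfadjoint Green hyperbolic operator of any order which equals the massive Rarita--Schwinger operator outside a compact set produces no scattering at all (Corollary \ref{cor:RS}).

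For integer spin, a classical source shifts the field by a multiple of the identity, and this is causal. The next result says that nothing else can happen at first order. We consider families $\Theta_{j,\eps}$ describing the backgrounds $\eps j$. Such a coupling is called \emph{regular} if it is translation covariant, has a linear response, and excites the modes of the vacuum $\Omega$ with amplitudes $O(\eps)$. We also allow signals to arrive ahead of light by a time $\delta(j,\eps)$. Put
\begin{equation}\label{gamma}
\gamma_s=\frac{2}{2s-2}\quad\text{for half-integer }s,\qquad
\gamma_s=\frac{2}{2s-3}\quad\text{for integer }s.
\end{equation}

\begin{thmintro}[Theorem \ref{thm:response}]
Let $s>1$ and consider a regular coupling which is causal or, more generally, satisfies $\delta(j,\eps)=o(\eps^{\gamma_s})$ for every $j$. Then
\[
\frac{d}{d\eps}\Big|_{\eps=0}\Theta_{j,\eps}(\phi(F))\Omega\in\CC\Omega\qquad\text{for all $j$ and $F$.}
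\]
\end{thmintro}

A charged field acquires a phase when it crosses a region in which the potential is pure gauge. We therefore obtain the following answer to the Velo--Zwanziger problem.

\begin{thmintro}[Theorem \ref{thm:VZ} and Proposition \ref{prop:proca}]
A free massive field of spin $s>1$ has no causal electromagnetic coupling of non-zero charge, where for integer $s$ the coupling is required to be regular. For every regular coupling of non-zero charge there is a potential $A$ such that
\[
\limsup_{\eps\downarrow0}\eps^{-\gamma_s}\delta(A,\eps)>0 .
\]
For $s\leq1$, causal regular couplings of any charge exist.
\end{thmintro}

For $s=3/2$ we have $\gamma_s=2$, which is the order of the velocity excess found in \cite{VZ1} for minimal coupling.

The idea of the proofs is the following. Since the perturbation is compactly supported, we may scatter exponentially growing waves off it. We use the waves $e^{b\cdot x+izn\cdot x}$, where $n$ is null, $b\cdot b=m^2$ and $b\cdot n=0$. With a polarization adapted to $n$, their local norm decays like $|z|^{1/2-s}$. The forward amplitude is then $O(|z|^{1-2s})$, and by causality it is the Fourier transform of a function supported on a half-line. For $s>1$ its integral must vanish. By the optical theorem, the real part of this integral measures the total amount of scattering. For bosons a first moment is used, and a contribution from pair creation has to be removed.

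The passage from causality to dispersion relations goes back to \cite{GGT}. The observation that high helicity leads to superconvergence relations is due to de Alfaro, Fubini, Furlan and Rossetti \cite{AFFR} and to Trueman \cite{Tr}. The new point is the choice of waves, for which the sum rule is exact and has a sign.

\subsection{Structure of the paper}

Section \ref{sec:setup} fixes the notation and recalls the free fields. Section \ref{sec:moller} introduces causal scattering maps and lets them act on growing solutions. The sum rule is proved in Section \ref{sec:sum}, and the main theorems in Section \ref{sec:rigid}. Section \ref{sec:proca} verifies our hypotheses for the Proca field and compares the results with earlier constructions. Section \ref{sec:concl} lists open problems.

\section{Mathematical setup}\label{sec:setup}

\subsection{Conventions and notation}

Throughout, $\M=\RR^4$ is Minkowski spacetime with signature $(-,+,+,+)$, and $e_0=(1,0,0,0)$. For a compact set $K$ we put
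\[
\M_K^{\pm}=\M\setminus J^{\mp}(K),\qquad K^\perp=\M_K^+\cap\M_K^- .
\]
We call $\M_K^+$ the \textbf{out region} and $\M_K^-$ the \textbf{in region}.

Fix $m>0$ and let $\N=\Box-m^2$, where $\Box=\partial^\mu\partial_\mu$. We denote by $\Sol$ the space of smooth complex solutions of $\N w=0$, with the $C^\infty$ topology. The causal propagator $\G=\G^{\rm adv}-\G^{\rm ret}$ maps $C_c^\infty(\M)$ onto the solutions with compactly supported Cauchy data, which are dense in $\Sol$. Its kernel is $\N C_c^\infty(\M)$, see e.g.\ \cite{BG}. Explicitly,
\begin{equation}\label{G}
(\G g)(x)=i\int\big(\hat g(p)e^{ip\cdot x}-\hat g(-p)e^{-ip\cdot x}\big)\,d\mu(p),\qquad
\hat g(p)=\int g(x)e^{-ip\cdot x}d^4x,
\end{equation}
where $d\mu=d^3p/((2\pi)^32p^0)$ is the invariant measure on the upper mass shell. The two terms in \eqref{G} are the \textbf{positive} and \textbf{negative frequency parts} of $\G g$. Translates of functions are written $g_a=g(\cdot-a)$.

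\subsection{Free fields of arbitrary spin}

Let $V_s=\mathrm{Sym}^{2s}\CC^2$. A spinor $o\in\CC^2\setminus\{0\}$ defines the future directed null vector $n_o=(o^\dagger o,o^\dagger\vec\sigma o)$, and this identifies $\CC P^1$ with the set of future null rays. By the Vandermonde determinant,
\begin{equation}\label{span}
\text{the vectors $o^{\otimes2s}$ belonging to any $2s+1$ distinct null rays span $V_s$.}
\end{equation}
For $g\in C_c^\infty(\M)$ we define
\begin{equation}\label{norms}
\|g\|_{\pm}^2=\int\Big(\frac{-n_o\cdot p}{m}\Big)^{2s}|\hat g(\pm p)|^2\,d\mu(p),
\end{equation}
leaving the dependence on $o$ implicit. These seminorms depend only on $\G g$, and we use them also for solutions with Schwartz Cauchy data. The bracket $[A,B]$ always means $AB-(-1)^{2s}BA$.

\begin{definition}\label{def:field}
A \textbf{free field of mass $m$ and spin $s$} in a unital $*$-algebra $\cA$ is a complex linear map $\phi:C_c^\infty(\M;V_s)\to\cA$ with $\phi\circ\N=0$, whose components $\phi_o(g):=\phi(g\,o^{\otimes2s})$ satisfy
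\begin{equation}\label{CR}
[\phi_o(g),\phi_o(g)^*]=\big(\|g\|_-^2-(-1)^{2s}\|g\|_+^2\big)\II .
\end{equation}
For half-integer $s$ we take $\cA$ to be a $C^*$-algebra.
\end{definition}

By polarization, the kernel of $[\phi_o,\phi_o^*]$ is a constant multiple of $(n_o\cdot\partial)^{2s}\G$, so it vanishes at spacelike separation. For half-integer $s$, \eqref{CR} gives
\begin{equation}\label{CAR}
\|\phi_o(g)\|\leq\|g\|_++\|g\|_- .
\end{equation}

\begin{remark}\label{rem:weinberg}
These are the relations of Weinberg's field of type $(s,0)$, neutral or charged \cite{We}. Every other covariant free field of the same particle is a linear combination of derivatives of this one, and conversely \cite[Section 5.7]{We2}. For the Proca field $W$, $\phi$ is a multiple of the self-dual part of $dW$. The Rarita--Schwinger and Fierz--Pauli fields are covered in the same way.
\end{remark}

\section{M{\o}ller $*$-isomorphisms and causal scattering maps}\label{sec:moller}

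\subsection{Causal scattering maps}

\begin{definition}\label{def:causal}
Let $K\subset\M$ be compact and $\delta\geq0$. A unital $*$-preserving linear map $\Theta:\cA\to\cA$ is \textbf{localized in $K$ with advance at most $\delta$} if the following hold.
\begin{itemize}
\item[(L)] $\Theta(\phi(F))=\phi(F)$ whenever $\supp F\subset K^\perp$.
\item[(C)] $[\Theta(\phi(F)),\phi(F')^*]=0$ whenever $\supp F\subset\M_K^+$, $\supp F'\subset\M_K^-$, and $\supp F+\tau e_0$ is spacelike to $\supp F'$ for all $\tau\in[0,\delta]$.
\end{itemize}
If $\delta=0$, we call $\Theta$ \textbf{causal}.
\end{definition}

Both conditions persist when $K$ is enlarged. Condition (C) excludes superluminal signalling across $K$, as in the discussion of impossible measurements in \cite{So,BFR}. The next statement shows that the scattering morphisms of Fewster and Verch \cite{FV} are causal in this sense.

\begin{proposition}\label{prop:moller}
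Let $\mathcal B$ be a graded $*$-algebra with local subalgebras $\mathcal B(O)$ which graded commute at spacelike separation. Let $\iota^\pm:\cA\to\mathcal B$ be $*$-isomorphisms such that
\begin{itemize}
\item[(i)] $\iota^\pm(\phi(F))$ lies in $\mathcal B(O)$ and has parity $(-1)^{2s}$ if $\supp F\subset O\subset\M_K^\pm$;
\item[(ii)] $\iota^+(\phi(F))=\iota^-(\phi(F))$ if $\supp F\subset K^\perp$.
\end{itemize}
Then $\Theta=(\iota^-)^{-1}\circ\iota^+$ is localized in $K$ and causal.
\end{proposition}

\begin{proof}
Condition (L) is (ii). The image under $\iota^-$ of the bracket in (C) is $[\iota^+(\phi(F)),\iota^-(\phi(F'))^*]$, which vanishes by (i).
\end{proof}

\subsection{Couplings to external fields}

Let $\cC$ be the set of compactly supported smooth functions on $\M$ with values in a fixed closed convex cone of a finite-dimensional real vector space. The main example is the space of all compactly supported real $1$-forms. Proper cones allow for backgrounds with a sign, such as media which can only slow a wave down.

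\begin{definition}
A \textbf{coupling} assigns to each $j\in\cC$ and each sufficiently small $\eps>0$ a $*$-automorphism $\Theta_{j,\eps}$ of $\cA$, localized in $\supp j$ with advance at most $\delta(j,\eps)$. It is \textbf{causal} if $\delta\equiv0$.
\end{definition}

To speak of linear response we need a \textbf{vacuum}. By this we mean the following data. Translations act on $\cA$ by automorphisms $\alpha_a$, with $\alpha_a(\phi(F))=\phi(F_a)$. There is an invariant state, with GNS vector $\Omega$, such that
\[
\|\phi_o(g)\Omega\|=\|g\|_+,\qquad\|\phi_o(g)^*\Omega\|=\|g\|_- .
\]
The translations are implemented by $U(a)=e^{-iP\cdot a}$, the spectrum of $P$ lies in the closed forward cone, and the only invariant vectors are the multiples of $\Omega$. A mass gap is not required.

\begin{definition}\label{def:regular}
A coupling is \textbf{regular} if $\cA$ has a vacuum and the following hold.
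\begin{itemize}
\item[(R1)] $\Theta_{j_a,\eps}=\alpha_a\circ\Theta_{j,\eps}\circ\alpha_{-a}$.
\item[(R2)] For every $F$ the norm limits
\[
X_j(F)=\lim_{\eps\downarrow0}\frac1\eps\big(\Theta_{j,\eps}(\phi(F))-\phi(F)\big)\Omega,\qquad
Y_j(F)=\lim_{\eps\downarrow0}\frac1\eps\big(\Theta_{j,\eps}(\phi(F))-\phi(F)\big)^*\Omega
\]
exist. As functions of $j$, they are restrictions to $\cC$ of vector-valued distributions.
\item[(R3)] For every $j$ and $o$ there is a constant $c$ such that, for all $g$ and all small $\eps$,
\[
\|\Theta_{j,\eps}(\phi_o(g))\Omega\|\leq c\|g\|_++c\eps\|g\|_-,\qquad
\|\Theta_{j,\eps}(\phi_o(g))^*\Omega\|\leq c\|g\|_-+c\eps\|g\|_+ .
\]
\end{itemize}
\end{definition}

\begin{remark}
Condition (R3) says that the occupation numbers of the modes of $\phi$ in the scattered vacuum are uniformly $O(\eps^2)$. By the usual bounds on creation and annihilation operators, it holds if $\Theta_{j,\eps}$ is implemented by a scattering operator and the expected number of created particles is $O(\eps^2)$.
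\end{remark}

An \textbf{electromagnetic coupling} is a coupling whose backgrounds are all compactly supported real $1$-forms. We need only one consequence of gauge covariance. Let $\lambda(t)$ be smooth, equal to $0$ for $t\leq0$ and to $1$ for $t\geq1$. Let $\kappa\in C_c^\infty(\RR^3)$ be real and equal to $1$ for $|\vec x|\leq3$, and put
\[
A_*=\kappa(\vec x)\lambda'(t)\,dt,\qquad O_*=\{|t|+|\vec x|<3\}.
\]
In $O_*$ we have $A_*=d\lambda$. There, a field of charge $q$ in the potential $\eps A_*$ is $e^{iq\eps\lambda}$ times a free field, whatever its non-minimal couplings are. This motivates the next definition.

\begin{definition}\label{def:charge}
An electromagnetic coupling has \textbf{charge $q$} if
\[
\Theta_{A_*,\eps}(\phi(F))=e^{iq\eps}\phi(F)\qquad\text{whenever }\supp F\subset O_*\cap\{t>1\}.
\]
\end{definition}

\subsection{Extension to growing solutions}\label{sec:extension}

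From now on $K$ is enlarged to a closed double cone $\{|t|+|\vec x|\leq R\}$, so that $\M_K^+\cup\M_K^-=\M\setminus K$. Choose $\rho\in C_c^\infty(\M)$ equal to $1$ near $K$. Choose $\vartheta^\pm\in C_c^\infty(\M_K^\pm)$ with $\vartheta^++\vartheta^-=1$ on $\supp d\rho$. For $w\in\Sol$ put
\[
\Q^\pm w=\vartheta^\pm\,\N(\rho w)\in C_c^\infty(\M_K^\pm).
\]
Since $\N(\rho w)$ is supported in $\supp d\rho$, we have
\begin{equation}\label{split}
\Q^+w+\Q^-w=\N(\rho w).
\end{equation}

\begin{lemma}\label{lem:extension}
Let $Z$ be a continuous linear map from $C_c^\infty(\M)$ to a Banach space which vanishes on $\N C_c^\infty(\M)$ and on $C_c^\infty(K^\perp)$. The following facts hold.
\begin{itemize}
\item[(a)] $Z[w]:=Z(\Q^+w)$ is the unique continuous linear map on $\Sol$ with $Z[\G g]=Z(g)$ for all $g$.
\item[(b)] If $Z[e^{b\cdot x}]=0$ for all real $b$ with $b\cdot b=m^2$, then $Z=0$.
\end{itemize}
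\end{lemma}

\begin{proof}
(a) By \eqref{split}, $\rho w=\G^{\rm adv}\Q^+w+\G^{\rm adv}\Q^-w$. Both $\G^{\rm adv}\Q^-w$ and $\G^{\rm ret}\Q^+w$ vanish near $K$. Hence $\G\Q^+w=w$ near $K$.

Take $w=\G g$. Then $w'=\G(g-\Q^+w)$ has compactly supported Cauchy data at $t=0$, and they vanish near the base of $K$. Let $\theta(t)$ be a smooth step from $1$ to $0$ which varies only in a thin slab around $t=0$. Then $w'=\G\N(\theta w')$, and $\N(\theta w')\in C_c^\infty(K^\perp)$ if the slab is thin enough. Therefore
\[
g-\Q^+w\in C_c^\infty(K^\perp)+\N C_c^\infty(\M),
\]
and $Z(g)=Z[w]$. Continuity is clear, and uniqueness follows by density.

(b) The function $p\mapsto Z[e^{ip\cdot x}]$ is holomorphic on the connected complex manifold $\{p\in\CC^4\,|\,p\cdot p=-m^2\}$. The points $p=-ib$ form a totally real submanifold of maximal dimension, so the function vanishes identically. The integral \eqref{G} converges in $\Sol$, and hence $Z[\G g]=0$.
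\end{proof}

By uniqueness, $Z[w]$ does not depend on the choice of $K$, $\rho$ and $\vartheta^\pm$. The lemma holds equally for antilinear maps.

\section{A sum rule along complex null lines}\label{sec:sum}

\subsection{Waves of small local norm}

Fix a spinor $o$, write $n=n_o$, and let $b$ be a real vector with
\begin{equation}\label{bn}
b\cdot b=m^2,\qquad b\cdot n=0 .
\end{equation}
Then
\[
w_z(x)=e^{b\cdot x+iz\,n\cdot x}
\]
belongs to $\Sol$ for every $z\in\CC$. Since $\N(\rho w_z)=\big(\Box\rho+2(b+izn)\cdot\partial\rho\big)w_z$, we have
\begin{equation}\label{gz}
g_z^\pm:=\Q^\pm w_z=e^{iz\,n\cdot x}\big(h_0^\pm+z\,h_1^\pm\big),
\end{equation}
with $h_0^\pm,h_1^\pm\in C_c^\infty(\M_K^\pm)$ independent of $z$. We abbreviate $g_z=g_z^+$.

\begin{lemma}\label{lem:norm}
For real $z$,
\begin{equation}\label{decay}
\|g_z\|_++\|g_z\|_-\leq C(1+|z|)^{1/2-s}.
\end{equation}
Moreover, for every $N$ and for $p$ on the upper mass shell,
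\begin{equation}\label{rapid}
|\hat g_z(\pm p)|\leq C_N(1+|z|+|p|)^{-N}\qquad\text{if }\pm z\leq0,
\end{equation}
where $|p|$ is a Euclidean norm.
\end{lemma}

\begin{proof}
Choose a Lorentz frame in which $n=(1,0,0,-1)$. Put $k=(p^0-p^3)/2$, $l=(p^0+p^3)/2$ and $p_\perp=(p^1,p^2)$. On the upper mass shell $k,l>0$ and
\[
-n\cdot p=2l,\qquad 4kl=m^2+|p_\perp|^2,\qquad d\mu=\frac{dk\,d^2p_\perp}{(2\pi)^3\,2k}.
\]
The vector $zn$ has coordinates $(k,l,p_\perp)=(z,0,0)$. By \eqref{gz},
\[
|\hat g_z(\pm p)|\leq C_N(1+|z|)\big(1+|k\mp z|+l+|p_\perp|\big)^{-N}.
\]
If $\pm z\leq0$, or if $k\leq|z|/2$, then $|k\mp z|\geq(k+|z|)/3$. This proves \eqref{rapid}, and shows that these cases contribute a rapidly decreasing amount to \eqref{norms}.

Since \eqref{decay} is clear for $|z|\leq1$, it remains to consider $\pm z\geq1$ and $k>|z|/2$. There
\[
l^{2s}k^{-1}\leq C(1+|p_\perp|)^{4s}|z|^{-2s-1}.
\]
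The contribution of this region to $\|g_z\|^2_\pm$ is thus at most
\[
C|z|^{1-2s}\int(1+|p_\perp|)^{4s}\big(1+|k\mp z|+|p_\perp|\big)^{-2N}dk\,d^2p_\perp\leq C'|z|^{1-2s}
\]
for large $N$.
\end{proof}

\subsection{The forward amplitude}

Let $\Theta$ be localized in $K$ with advance at most $\delta$. For real $z$ we put
\[
D(g)=\Theta(\phi_o(g))-\phi_o(g),\qquad \Phi_z=\phi_o(g_z^+),\qquad D_z=D(g_z^+).
\]
By \eqref{split} and the field equation,
\begin{equation}\label{inout}
\Phi_z=-\phi_o(g_z^-).
\end{equation}
So $\Phi_z$ is localized in the in region as well as in the out region.

\begin{proposition}\label{prop:sum}
Let $\omega$ be a state on $\cA$. Suppose that
\begin{equation}\label{bounded}
\omega(B^*B)^{1/2}\leq c\,(\|g\|_++\|g\|_-)
\end{equation}
whenever $B$ is $\phi_o(g)$, $\Theta(\phi_o(g))$ or the adjoint of either. Define
\[
T(z)=\omega\big([D_z,\Phi_z^*]\big).
\]
Then $|T(z)|\leq Cc^2(1+|z|)^{1-2s}$ and, for every integer $r$ with $0\leq r<2s-2$,
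\begin{equation}\label{sumrule}
\Big|\int_\RR z^r\,T(z)\,dz\Big|\leq Cc^2\,\delta^{\,2s-2-r}.
\end{equation}
The constant $C$ does not depend on $\Theta$, $\delta$ or $\omega$. In particular, the integral vanishes if $\Theta$ is causal.
\end{proposition}

\begin{proof}
The bound on $T$ follows from the Cauchy--Schwarz inequality, \eqref{bounded} and \eqref{decay}. By \eqref{bounded} and the kernel theorem, the bilinear form
\[
\Gamma(g,g')=\omega\big([D(g),\phi_o(\overline{g'})^*]\big)
\]
is a distribution on $\M_K^+\times\M_K^-$. We claim that
\begin{equation}\label{support}
\supp\Gamma\subset\{(x,y)\,|\,x+\delta e_0\in J^+(y)\}.
\end{equation}
Let $(x,y)\in\M_K^+\times\M_K^-$ with $x+\delta e_0\notin J^+(y)$. There are two cases.
\begin{itemize}
\item Suppose $x\in J^-(y)$. Since $y\notin J^+(K)$, also $x\notin J^+(K)$. Hence $x\in K^\perp$, and $D$ vanishes near $x$ by (L).
\item Suppose $x\notin J^-(y)$. Then $x+\tau e_0$ is spacelike to $y$ for all $\tau\in[0,\delta]$, and the same is true for nearby pairs. So $\Gamma$ vanishes near $(x,y)$, by (C) and the locality of the free field.
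\end{itemize}
This proves \eqref{support}. On the support of $\Gamma$, the function $\sigma=-n\cdot(x-y)$ therefore satisfies $\sigma\geq-\delta'$, where $\delta'=n^0\delta$.

By \eqref{inout} and \eqref{gz},
\[
T(z)=-\Gamma\big(g_z^+,\overline{g_z^-}\big)=\sum_{i=0}^2z^i\,\big\langle\Gamma,e^{-iz\sigma}H_i\big\rangle,
\]
with fixed functions $H_0,H_1,H_2\in C_c^\infty(\M_K^+\times\M_K^-)$. The push-forwards of $H_0\Gamma$, $H_1\Gamma$ and $H_2\Gamma$ under $\sigma$ are compactly supported in $[-\delta',\infty)$, and so are their derivatives. Hence $T$ is the Fourier transform of a distribution supported in this half-line.

Since $r<2s-2$, the function $z^rT(z)$ is integrable. Its inverse Fourier transform is continuous and vanishes on $(-\infty,-\delta')$, hence also at $-\delta'$:
\[
\int z^rT(z)e^{iz\sigma}dz=0\qquad\text{for all }\sigma\leq-\delta' .
\]
For $\delta=0$ we take $\sigma=0$. For $\delta>0$ we use $\sigma=-\delta',-2\delta',\dots,-2s\delta'$ and obtain
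\[
\Big|\int z^rT\,dz\Big|=\Big|\int z^rT\,(1-e^{-iz\delta'})^{2s}dz\Big|
\leq Cc^2\int|z|^{r+1-2s}\min(1,|z|\delta')^{2s}\,dz .
\]
The last integral converges, and by scaling it is a constant times $\delta^{2s-2-r}$.
\end{proof}

The optical theorem takes the following form. Expanding $\Theta(\Phi_z)=\Phi_z+D_z$ gives
\begin{equation}\label{optical}
\omega\big([D_z,D_z^*]\big)+2\,\mathrm{Re}\,T(z)
=\omega\big([\Theta(\Phi_z),\Theta(\Phi_z)^*]-[\Phi_z,\Phi_z^*]\big).
\end{equation}
If $\Theta$ is an automorphism, the right-hand side vanishes, because $[\Phi_z,\Phi_z^*]$ is a multiple of $\II$.

\section{Rigidity of free fields of spin greater than one}\label{sec:rigid}

\subsection{Half-integer spin}

\begin{theorem}\label{thm:fermi}
Let $\phi$ be a free field of mass $m>0$ and half-integer spin $s\geq3/2$ in a $C^*$-algebra $\cA$. Let $\Theta:\cA\to\cA$ be unital, completely positive, localized in a compact set and causal. Then $\Theta$ is the identity on the $C^*$-algebra generated by $\phi$.
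\end{theorem}

\begin{proof}
Fix $o$ and $b$ satisfying \eqref{bn}, and let $\omega$ be any state. Since $\Theta$ is contractive, \eqref{CAR} shows that \eqref{bounded} holds with $c=1$.

The brackets are now anticommutators. The Schwarz inequality $\Theta(B)^*\Theta(B)\leq\Theta(B^*B)$, applied to $\Phi_z$ and $\Phi_z^*$, shows that the right-hand side of \eqref{optical} is non-positive. Since $2s-2>0$, Proposition \ref{prop:sum} applies with $r=0$ and gives
\[
\int_\RR\omega\big(D_zD_z^*+D_z^*D_z\big)\,dz\leq-2\,\mathrm{Re}\int_\RR T(z)\,dz=0 .
\]
The integrand on the left is continuous and non-negative, so it vanishes at $z=0$. As $\omega$ is arbitrary, $D_0=0$.

For $\xi\in V_s$ let $Z_\xi(g)=\Theta(\phi(g\xi))-\phi(g\xi)$. This map is continuous by \eqref{span} and \eqref{CAR}, and it satisfies the other hypotheses of Lemma \ref{lem:extension}. We have shown that
\[
Z_{o^{\otimes2s}}[e^{b\cdot x}]=0\qquad\text{whenever }b\cdot b=m^2,\quad b\cdot n_o=0 .
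\]
For fixed spacelike $b$, the future null rays orthogonal to $b$ form a circle. By \eqref{span}, $Z_\xi[e^{b\cdot x}]=0$ for every $\xi$. Lemma \ref{lem:extension}(b) now gives $Z_\xi=0$, that is, $\Theta\circ\phi=\phi$.

Finally, let $B=\phi_o(g)$. The positive elements $\Theta(B^*B)-B^*B$ and $\Theta(BB^*)-BB^*$ add up to zero by \eqref{CR}, so both vanish. Thus $B$ lies in the multiplicative domain of $\Theta$, which is a $C^*$-algebra on which $\Theta$ is a homomorphism \cite{Choi}. The assertion follows.
\end{proof}

The theorem has a consequence for classical field equations. Let $\Pop_0$ be the formally selfadjoint massive Rarita--Schwinger operator. Like the Proca operator, it becomes $\N$ when multiplied by a suitable differential operator, so it is Green hyperbolic.

\begin{corollary}\label{cor:RS}
Let $\Pop$ be a formally selfadjoint differential operator of any order which is Green hyperbolic on $\M$ and equals $\Pop_0$ outside a compact set $K$. Then every smooth solution of $\Pop\psi=0$ coincides on $\M_K^+\cup\M_K^-$ with a single solution of $\Pop_0\psi_0=0$.
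\end{corollary}

\begin{proof}
Let $\Psi_0$ and $\Psi$ be the generators of the CAR algebras of $\Pop_0$ and $\Pop$. The sets $\M_K^\pm$ are causally convex and contain Cauchy surfaces. By the time-slice property of Green hyperbolic operators \cite{BG,Fe}, the assignments $\Psi_0(f)\mapsto\Psi(f)$, for $\supp f\subset\M_K^\pm$, extend to $*$-isomorphisms $\iota^\pm$. They satisfy the hypotheses of Proposition \ref{prop:moller}. The automorphism $(\iota^-)^{-1}\circ\iota^+$ extends to the $C^*$-completion, and by Theorem \ref{thm:fermi} and Remark \ref{rem:weinberg} it is the identity.

Let $\psi^\pm$ be the free solutions that agree with $\psi$ on $\M_K^\pm$. Every test section $f$ is equivalent, modulo $\Pop_0C_c^\infty$, to test sections $f^\pm$ supported in $\M_K^\pm$. From $\iota^+=\iota^-$ we get $\Psi(f^+-f^-)=0$. Hence the causal propagator of $\Pop$ annihilates $f^+-f^-$, so $f^+-f^-\in\Pop C_c^\infty$. Therefore $\psi^+(f)=\psi(f^+)=\psi(f^-)=\psi^-(f)$.
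\end{proof}

\subsection{Linear response for arbitrary spin}

For integer spin, the first term of \eqref{optical} is a difference of two positive quantities. After weighting with $z$, the negative part describes pair creation. We remove it by spreading the background over a long time.

\begin{theorem}\label{thm:response}
Let $\phi$ be a free field of mass $m>0$ and spin $s>1$. Consider a regular coupling such that $\delta(j,\eps)=o(\eps^{\gamma_s})$ as $\eps\downarrow0$, for every $j\in\cC$. Then $X_j(F)\in\CC\Omega$ for all $j$ and $F$.
\end{theorem}

\begin{proof}
Fix $o$ and $b$ satisfying \eqref{bn}. Fix also $j\in\cC$ and a double cone $K\supset\supp j$, and let $\eps$ run through a sequence tending to zero. We use the notation of Section \ref{sec:sum} for $\Theta=\Theta_{j,\eps}$ and the vacuum state.

By (R3), the maps $g\mapsto D(g)\Omega$ and $g\mapsto D(g)^*\Omega$ are continuous, and \eqref{bounded} holds with a constant independent of $\eps$. Write $D[w]=D(\Q^+w)$. By (R2) and the Banach--Steinhaus theorem, there are $C$ and $N$ such that
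\begin{equation}\label{lip}
\|D[w]\Omega\|+\|D[w]^*\Omega\|\leq C\eps\,\|w\|_{C^N(\supp\rho)},\qquad w\in\Sol .
\end{equation}
For the same reason, $X_j$ and $Y_j$ are continuous in $F$. Lemma \ref{lem:extension} thus applies to $g\mapsto X_j(g\,o^{\otimes2s})$ and $g\mapsto Y_j(g\,o^{\otimes2s})$. We denote their extensions by $X_j[w]$ and $Y_j[w]$, so that
\[
\eps^{-1}D_z\Omega\to X_j[w_z],\qquad\eps^{-1}D_z^*\Omega\to Y_j[w_z].
\]

If $s$ is a half-integer, then \eqref{optical} and \eqref{sumrule} with $r=0$ give
\[
\int\|D_z\Omega\|^2dz\leq C\delta(j,\eps)^{2s-2}=o(\eps^2).
\]
By Fatou's lemma and continuity in $z$, we get $X_j[w_0]=0$. Varying $o$ and $b$ as in the proof of Theorem \ref{thm:fermi} yields $X_j=0$. For the rest of the proof, $s\geq2$ is an integer.

\medskip\noindent\emph{Step 1: the sum rule.} Now $\omega([D_z,D_z^*])=\|D_z^*\Omega\|^2-\|D_z\Omega\|^2$. Each of the two terms is $O(|z|^{1-2s})$, and so remains integrable after multiplication by $z$. We use \eqref{optical} and \eqref{sumrule} with $r=1$, noting that $\delta(j,\eps)^{2s-3}=o(\eps^2)$. Splitting the integral at $z=0$, we find
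\begin{equation}\label{balance}
\int_0^\infty z\big(\|D_z\Omega\|^2+\|D_{-z}^*\Omega\|^2\big)dz
=\int_0^\infty z\big(\|D_{-z}\Omega\|^2+\|D_z^*\Omega\|^2\big)dz+o(\eps^2).
\end{equation}

\medskip\noindent\emph{Step 2: the limit $\eps\to0$.} We claim that
\begin{equation}\label{wrong}
\|D_{-z}\Omega\|+\|D_z^*\Omega\|\leq C\eps\,(1+z)^{1/2-s},\qquad z\geq0 .
\end{equation}
By (R3),
\begin{equation}\label{R3w}
\|D[w]\Omega\|\leq(c+1)\|w\|_++c\eps\|w\|_-
\end{equation}
for solutions with compactly supported Cauchy data. By approximation, this extends to Schwartz Cauchy data.

Write $\G g_{-z}=w^++w^-$ as the sum of its frequency parts, so that $D_{-z}\Omega=D[w^+]\Omega+D[w^-]\Omega$. By \eqref{rapid}, the $C^N$ norm of $w^+$ decreases rapidly in $z$, and \eqref{lip} gives the required bound for $D[w^+]\Omega$. Since $\|w^-\|_+=0$, the bound for $D[w^-]\Omega$ follows from \eqref{R3w} and \eqref{decay}. The estimate of $D_z^*\Omega$ is the same with the two frequencies exchanged. This proves \eqref{wrong}.

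We divide \eqref{balance} by $\eps^2$ and drop the second term on the left. Fatou's lemma on the left, and dominated convergence on the right, give
\begin{equation}\label{ineq}
\int_0^\infty z\,\|X_j[w_z]\|^2dz\leq\int_0^\infty z\big(\|X_j[w_{-z}]\|^2+\|Y_j[w_z]\|^2\big)dz .
\end{equation}
This holds for every $j\in\cC$, and it no longer involves any constants or cutoffs. By \eqref{wrong}, for fixed $j$ the two norms on the right are bounded on $z\geq0$.

\medskip\noindent\emph{Step 3: averaging the background.} By (R1), $X_{j_a}[w]=U(a)X_j[w_{-a}]$, where $w_{-a}=w(\cdot+a)$. The same holds for the antilinear map $Y$. Let $u$ be a future directed timelike vector with $n\cdot u=-1$, and put $H=-P\cdot u\geq0$. Then
\[
X_{j_{\tau u}}[w_z]=e^{\tau b\cdot u}e^{i\tau(H-z)}X_j[w_z],\qquad
Y_{j_{\tau u}}[w_z]=e^{\tau b\cdot u}e^{i\tau(H+z)}Y_j[w_z].
\]
Choose $\chi\in C_c^\infty(\RR)$, non-negative and not zero, and put $\check\chi(v)=\int\chi(\tau)e^{iv\tau}d\tau$. For $L>0$ the background
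\[
j^L=\int\chi(\tau/L)\,e^{-\tau b\cdot u}\,j_{\tau u}\,d\tau
\]
belongs to $\cC$. By (R2),
\[
X_{j^L}[w_z]=L\check\chi\big(L(H-z)\big)X_j[w_z],\qquad
Y_{j^L}[w_z]=L\check\chi\big(L(H+z)\big)Y_j[w_z].
\]
We apply \eqref{ineq} to $j^L$. Both terms on the right contain the operator $\check\chi(L(H+z))$, whose norm is at most $C(1+Lz)^{-2}$ because $H\geq0$. The right-hand side is thus bounded by $CL^2\int_0^\infty z(1+Lz)^{-4}dz$, which does not depend on $L$. Hence
\begin{equation}\label{small}
\int_0^\infty z\,L\,\big\|\check\chi\big(L(H-z)\big)X_j[w_z]\big\|^2dz\leq\frac CL .
\end{equation}

\medskip\noindent\emph{Step 4: the limit $L\to\infty$.} The function $z\mapsto X_j[w_z]=\sum_{r\geq0}z^r\psi_r$ is entire. By the spectral theorem, the closed $U$-invariant subspace generated by the $\psi_r$ can be written as $L^2(\mathcal Z,\nu)$, with $\nu$ finite and $P$ acting as multiplication by a function $p(\zeta)$. The series $\sum_rR^r\|\psi_r\|$ converges for every $R$. Therefore
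\[
f(z,\zeta)=\sum_{r\geq0}z^r\psi_r(\zeta)
\]
is entire in $z$ for almost every $\zeta$, and it represents $X_j[w_z]$.

Insert this in \eqref{small}, substitute $v=L(H(\zeta)-z)$ with $H(\zeta)=-p(\zeta)\cdot u$, and let $L\to\infty$. By Fatou's lemma,
\[
\int_\RR|\check\chi(v)|^2dv\,\int_{\mathcal Z}H(\zeta)\,\big|f(H(\zeta),\zeta)\big|^2d\nu(\zeta)=0 .
\]
Thus $f(-p(\zeta)\cdot u,\zeta)=0$ for almost every $\zeta$ with $p(\zeta)\neq0$.

The admissible vectors $u$ form an open subset of the hyperplane $n\cdot u=-1$. Let $u$ run through a countable dense subset of it. If $p(\zeta)$ is not a multiple of $n$, the numbers $-p(\zeta)\cdot u$ are dense in some interval. So $f(\cdot,\zeta)$ vanishes identically for almost every such $\zeta$. Taking $z=0$, we conclude that the energy-momentum spectrum of $X_j[e^{b\cdot x}]$ is contained in the ray $[0,\infty)\,n_o$.

\medskip\noindent\emph{Step 5: all polarizations.} For $\xi\in V_s$ put $Z_\xi(g)=X_j(g\xi)$. Given $b$, choose two disjoint families of $2s+1$ null rays orthogonal to $b$. By \eqref{span} and Step 4, the spectrum of $Z_\xi[e^{b\cdot x}]$ lies in the union of the rays of the first family, and also in that of the second. These two sets meet only at the origin, so $Z_\xi[e^{b\cdot x}]\in\CC\Omega$. Lemma \ref{lem:extension}(b), applied to the component of $Z_\xi$ orthogonal to $\Omega$, completes the proof.
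\end{proof}

\begin{remark}
Suppose that $X_j(F)=B\Omega$ for a local operator $B$, and that $\Omega$ is separating for local operators, as it is in a Wightman theory. The theorem then says that $B$ is a multiple of $\II$. This possibility does occur for integer spin, when $j$ is a classical source.
\end{remark}

\subsection{The Velo--Zwanziger problem}

\begin{theorem}\label{thm:VZ}
Consider an electromagnetic coupling of charge $q\neq0$ of a free field of mass $m>0$ and spin $s>1$.
\begin{itemize}
\item[(a)] If $s$ is a half-integer, then $\Theta_{A_*,\eps}$ is not causal for any sufficiently small $\eps>0$.
\item[(b)] If the coupling is regular, then there is a compactly supported potential $A$ such that $\limsup_{\eps\downarrow0}\eps^{-\gamma_s}\delta(A,\eps)>0$. In particular, the coupling is not causal.
\end{itemize}
\end{theorem}

\begin{proof}
Take $F=g\,o^{\otimes2s}$ with $\supp g\subset O_*\cap\{t>1\}$ and $\|g\|_+\neq0$. A sufficiently narrow bump function will do. By Definition \ref{def:charge}, $\Theta_{A_*,\eps}(\phi(F))=e^{iq\eps}\phi(F)$.

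For half-integer $s$, \eqref{CR} shows that $\phi(F)\neq0$. Since $e^{iq\eps}\neq1$ for small $\eps>0$, Theorem \ref{thm:fermi} gives (a).

For a regular coupling, $X_{A_*}(F)=iq\,\phi(F)\Omega$. This vector is not zero, and by the field equation its spectrum lies on the mass shell. It is therefore not a multiple of $\Omega$, and Theorem \ref{thm:response} gives (b).
\end{proof}

\section{Comparison with the Proca field and with earlier constructions}\label{sec:proca}

\subsection{Spin at most one}

The next result shows that our hypotheses are met by the standard theories, and that the restriction $s>1$ is sharp.

\begin{proposition}\label{prop:proca}
Minimal coupling with charge $q$ of the complex Klein--Gordon, Dirac or Proca field defines a causal and regular electromagnetic coupling of charge $q$.
\end{proposition}

\begin{proof}
We begin with the Proca field. Let $d_A=d-iqA\wedge$, with formal adjoint $d_A^*$. The operator $d_A^*d_A+m^2$ is formally selfadjoint, and it is Green hyperbolic \cite{FK}. As in Corollary \ref{cor:RS}, the potentials $\eps A$ give M{\o}ller $*$-isomorphisms of the CCR algebras, and hence causal scattering maps. Condition (R1) and the value of the charge follow from translation and gauge covariance.

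If $W$ is a solution and $B=d_AW$, then $d_A^*B=-m^2W$. Hence, with $\Delta_A=d_A^*d_A+d_Ad_A^*$,
\[
(\Delta_A+m^2)W=-m^{-2}d_A(d_A^*)^2B,\qquad(\Delta_A+m^2)B=d_A^*d_A^2W .
\]
The operators $d_A^2$ and $(d_A^*)^2$ have order zero. For the potential $\eps A$, the pair $\Xi=(W,B)$ therefore solves a normally hyperbolic system $\N\Xi=\eps L_\eps\Xi$. Here $L_\eps$ has order one, is polynomial in $\eps$, and has coefficients supported in $\supp A$.

The scattering map is induced by the linear map $R_\eps$ which sends an outgoing free solution to the corresponding incoming one. Up to sign, their difference is $\eps\G L_\eps\Xi_\eps$, where $\Xi_\eps$ is the perturbed solution. By energy estimates, $\Xi_\eps$ depends smoothly on $\eps$. Since $L_0$ is linear in $A$, (R2) follows.

Now take an outgoing solution with a single sign of the frequency and with one-particle norm one. Then $\Xi_\eps$ is bounded in a fixed local Sobolev space. By propagation of singularities \cite[Section 26.1]{Ho}, it is microlocally bounded in every Sobolev space away from the corresponding half of the null cone. These bounds are uniform for $\eps\leq1$, because only the lower order terms vary, and they do so in a bounded set. On the opposite mass shell, the Fourier transform of the compactly supported source $L_\eps\Xi_\eps$ is therefore uniformly rapidly decreasing. So the part of $R_\eps$ which reverses the frequency has norm $O(\eps)$.

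The map $R_\eps$ preserves the charge form, which is the difference of the squared norms of the two frequency parts. Hence its frequency preserving part is uniformly bounded. This is (R3).

The same argument applies to the Klein--Gordon equation, and to the Dirac equation after squaring it. In the latter case $R_\eps$ is unitary.
\end{proof}

\subsection{Earlier constructions for higher spin}

The known positive results avoid our hypotheses in the following ways.
\begin{itemize}
\item[(a)] The equations of \cite{AN,PR} are causal in constant fields, which are not compactly supported. Theorem \ref{thm:VZ}(a) shows that the spin $3/2$ model of \cite{PR} cannot be extended to a causal coupling to arbitrary potentials.
\item[(b)] Causal equations with an indefinite inner product have no $C^*$-norm or positive vacuum. The sum rule then loses its sign.
\item[(c)] Formal power series carry no bound such as \eqref{bounded}. Our results do not contradict order-by-order constructions or effective theories.
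\item[(d)] Composite particles of high spin, such as nuclei, are not created by local free fields.
\end{itemize}

\section{Conclusion and future outlook}\label{sec:concl}

The M{\o}ller operators of the Proca field have no counterpart for charged free fields of higher spin, under the regularity assumption when the spin is an integer. The threshold has a simple origin: the bound $|z|^{1-2s}$ on the forward amplitude is integrable at infinity exactly when $s>1$.

For half-integer spin the result holds for each scattering map separately. For integer spin we have proved less. We assumed (R1)--(R3), used a whole family of backgrounds, and determined only the linear response. This suffices to exclude an electric charge, but it leaves the following problem open.

\begin{question}
Let $s\geq2$ be an integer. Does every localized causal automorphism satisfying \eqref{bounded} in the vacuum merely shift $\phi$ by a classical solution? By \eqref{balance}, any other example must balance scattering exactly against particle creation.
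\end{question}

Our proofs use that the scattering depends only on the incoming wave near $K$. For a composite particle this is true only up to tails, which compete with the growth $e^{2m|\vec x|}$ of $|w_z|^2$.

\begin{question}
In an interacting theory, does a charged particle of mass $m$ and spin $s>1$ always respond to external fields through a tail that decays no faster than $e^{-2m|\vec x|}$?
\end{question}

\end{document}
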